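\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\IR}{\mathbb R}
\newcommand{\Vh}{\mathbb V_h}
\newcommand{\W}{\mathbb W}
\newcommand{\Vrb}{\mathbb V^{\mathrm{(rb)}}_{m,R,M}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\ii}{\imath}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title{Quasi-Optimality and Sharp Convergence Rates of\\
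Laplace Transform Model Order Reduction for Parabolic Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Laplace transform model order reduction (LT-MOR) method of
Henr\'iquez and Hesthaven for linear, symmetric parabolic problems. Their error
bound contains an inverse inequality constant, and its rate degenerates under
mesh refinement. We prove that, in the unforced case, the Galerkin solution on
the span of $R$ suitably placed real Laplace snapshots is as accurate, up to an
absolute constant, as the best approximation of the trajectory in any space of
dimension $R$. A source term costs additional snapshots and a data oscillation
term. If the space is computed by a proper orthogonal decomposition in the
energy norm, the constant becomes $O(\min\{R,\log\kappa\}^{1/2})$, where
$\kappa$ is the condition number of the discrete operator, and this order is
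attained. For data of smoothness $\gamma$, points fixed a priori yield the
mesh-independent rate $\exp(-\pi\sqrt{\gamma R/2})$. We prove a matching lower
bound for all spaces of dimension $R$.
\end{abstract}

\section{Introduction}
Model order reduction (MOR) replaces a large discrete evolution problem by its
Galerkin projection onto a small space. The gain depends on how small this space
can be for a given accuracy, and on how many high-fidelity problems must be
solved to find it. Ideally, neither number grows when the mesh is refined.

\subsection{MOR Using the Laplace Transform}
Henr\'iquez and Hesthaven \cite{HH} build the reduced space from snapshots of the
Laplace transform of the semi-discrete solution $u_h$, compressed by a proper
orthogonal decomposition (POD). Their main theorem \cite[Section 4.6]{HH} bounds
the error of the reduced solution of dimension $R$ by
\begin{equation}\label{eq:HH}
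 \|u_h-u_R^{\mathrm{(rb)}}\|_{L^2_\alpha(\IR_+;H^1_0(\Omega))}
 \lesssim C_h^{\mathrm{inv}}\Big(C_{\mathrm{data}}\,\eta^{-R}
 +\|(\mathrm{Id}-\mathsf P_R^{\mathrm{(rb)}})u_{0,h}\|_{H^1_0(\Omega)}\Big),
\end{equation}
and \cite[Section 5.3]{HH} adds a sampling error of order $\eta^{-M/2}$ for $M$
snapshots. Here $C_h^{\mathrm{inv}}$ is the constant of an inverse inequality,
and the best value of $\eta$ is $(\sqrt\kappa+1)/(\sqrt\kappa-1)$. On
quasi-uniform meshes this means $C_h^{\mathrm{inv}}\sim h^{-1}$ and
$\eta=1+O(h)$. The last term in \eqref{eq:HH} is not estimated. A fully discrete
variant with adaptive time stepping was analyzed in an early version of
\cite{FHN}; see the account in \cite{HS}, where sinc sampling gives
mesh-independent bounds for a wave problem.

\subsection{Related Work}
The constant $C_h^{\mathrm{inv}}$ reflects a real obstacle. A Galerkin method for
parabolic problems is quasi-optimal for all data only if the $L^2$-projection
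onto the trial space is $H^1$-stable \cite{TV}, and reduced spaces need not have
this property. Error bounds for POD therefore involve difference quotients or
norms of projected modes \cite{KV,Singler}.

A space of Laplace snapshots is a rational Krylov space. Its worst-case
convergence on a bounded spectrum is governed by Zolotarev numbers
\cite{DKZ,DKS,BT}. For unbounded operators, decay of the form $e^{-c\sqrt R}$ is
known for the singular values of Gramians \cite{Opmeer,GK}, so the
root-exponential form of the rate is not new. These are statements about classes
of data. For an individual trajectory, the closest results known to us are the
description of $n$-widths by Blaschke products \cite{FM,BPS}, which concerns a
single singular value, and column subset selection \cite{DRVW}, which compares
with the full tail of singular values at the price of a factor $\sqrt{R+1}$.

\subsection{Main Contribution}
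Let $\varepsilon_R$ be the error of best approximation of the given trajectory
in a space of dimension $R$. No reduced model of that dimension can do better.
We prove the following, for any Galerkin space and bounded measurable
coefficients.
\begin{itemize}
\item[(i)] \textbf{Quasi-optimality.} If $f=0$, there are $R$ real Laplace
snapshots whose span gives a Galerkin error of at most $C\varepsilon_R$, with an
absolute constant $C$. For arbitrary $f$, the same holds with $m$ further
snapshots and a data oscillation term (Theorem~\ref{thm:main}).
\item[(ii)] \textbf{The exact price of POD.} If $f=0$, the POD space in the
energy norm gives an error of at most
$\min\{1+\pi^{-1}\log\kappa,\,1+6R\}^{1/2}\varepsilon_R$.
Theorem~\ref{thm:pod} also covers sources and sampling. The order of this factor
is sharp (Proposition~\ref{prop:sharp}).
\item[(iii)] \textbf{Sharp rates.} For analytic sources as in \cite{HH}, $R$
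snapshots at points fixed a priori give an error
$O(e^{-\pi\sqrt{\gamma R/2}})$ uniformly in $h$, where $\gamma=2$ for the
regularity used in \cite{HH}. This is optimal up to a constant factor
(Theorems~\ref{thm:rates} and~\ref{thm:lower}).
\end{itemize}
These results use real sampling points, the energy inner product, and the
$L^2$-projection of the initial value. For the unchanged reduced solution in
\eqref{eq:HH} we prove the mesh-independent bound $O(e^{-\pi\sqrt R/2})$
(Theorem~\ref{thm:unchanged}).

\subsection{Outline}
Section~\ref{sec:problem} fixes the setting and Section~\ref{sec:method}
describes the method. Section~\ref{sec:analysis} compares the reduced solution
with the best approximation. Section~\ref{sec:rates} treats the choice of points
and the rates, and Section~\ref{sec:conclusion} concludes. The main
approximation result is proved in Appendix~\ref{sec:appendix}.

\section{Problem Model}\label{sec:problem}
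\subsection{Semi-Discrete and Reduced Problems}
Let $\Omega\subset\IR^d$ be a bounded Lipschitz domain, and let
$\bm A\in L^\infty(\Omega;\IR^{d\times d})$ be symmetric and uniformly positive
definite. Put $\mathsf a(v,w)=\int_\Omega\bm A\nabla v\cdot\nabla w$. We write
$(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$,
and $\|\cdot\|_{L^2}$ for the norm of $L^2(\IR_+;L^2(\Omega))$. Spaces are real,
and are complexified when needed.

Fix $\alpha>0$ and a finite-dimensional space $\Vh\subset H^1_0(\Omega)$. The
data are $u_{0,h}\in\Vh$ and $f\in L^2_\alpha(\IR_+;L^2(\Omega))$, where the
subscript indicates the measure $e^{-2\alpha t}\dd t$.

\begin{problem}[Galerkin Problem]\label{pb:galerkin}
Given a subspace $W\subset\Vh$, find $u_W:[0,\infty)\to W$ with
\[
 (\partial_tu_W,w)+\mathsf a(u_W,w)=(f,w),\qquad (u_W(0)-u_{0,h},w)=0,
 \qquad\forall w\in W.
\]
The high-fidelity solution is $u_h=u_{\Vh}$.
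\end{problem}

\subsection{Norms and Best Approximation}
Define $A:\Vh\to\Vh$ by $(Av,w)=\mathsf a(v,w)+\alpha(v,w)$. Its extreme
eigenvalues are $\lambda_{\min}\ge\alpha$ and $\lambda_{\max}$, and
$\kappa=\lambda_{\max}/\lambda_{\min}$. Set
\[
 \|v\|_E=\|A^{1/2}v\|,\qquad \tn v^2=\int_0^\infty\|v(t)\|_E^2\dd t .
\]
Let $\Pi_h$ and $Q_W$ be the $L^2$-projections onto $\Vh$ and $W$, and let
$A_W=Q_WA|_W$. The functions $y=e^{-\alpha t}u_h$, $y_W=e^{-\alpha t}u_W$ and
$g=e^{-\alpha t}\Pi_hf$ satisfy $y'+Ay=g$ and $y_W'+A_Wy_W=Q_Wg$. We study
\[
 \err(W)=\tn{y-y_W},
\]
which is equivalent to $\|u_h-u_W\|_{L^2_\alpha(\IR_+;H^1_0(\Omega))}$ with
constants independent of $h$. For a trajectory $v$ let
\[
 \varepsilon_R(v)=\min_{\dim W\le R}\tn{v-P_Wv},\qquad
 \varepsilon_R=\varepsilon_R(y),
\]
where $P_W$ is the $E$-orthogonal projection. Thus $\err(W)\ge\varepsilon_R$
whenever $\dim W\le R$. We call a minimizer for $y$ the \emph{exact POD space}.

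If $v'+Av=k$, then $v=e^{-tA}v(0)+\tilde v$, and the energy identity gives
\begin{equation}\label{eq:energy}
 \tn{e^{-tA}v(0)}=\|v(0)\|/\sqrt2,\qquad
 \tn{\tilde v}\le\lambda_{\min}^{-1/2}\|k\|_{L^2}.
\end{equation}
The same holds for $A_W$. The Laplace transform $v\mapsto\widehat v$ maps
$L^2(\IR_+)$ isometrically onto the Hardy space $\mathscr H^2$ of the right
half-plane, normed by $\frac1{2\pi}\int_\IR|F(\ii\tau)|^2\dd\tau$.

\section{The Laplace Transform Reduced Basis Method}\label{sec:method}
Choose points $p_1,\dots,p_M>0$, not necessarily distinct, and define
\[
 b_p(z)=\frac{z-p}{z+p},\qquad B_j=b_{p_1}\cdots b_{p_j},\qquad
 \widehat\psi_j(z)=\frac{\sqrt{2p_j}}{z+p_j}B_{j-1}(z),
\]
with $B_0=1$. The $\psi_j$ are the Takenaka--Malmquist functions. They are real
and orthonormal in $L^2(\IR_+)$. Put $f_j=\int_0^\infty g\psi_j\dd t$.

\begin{problem}[Laplace Domain Problems]\label{pb:offline}
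Set $x_0=u_{0,h}$. For $j=1,\dots,M$ compute
\begin{equation}\label{eq:recursion}
 (A+p_j)z_j=\sqrt{2p_j}\,x_{j-1}+f_j,\qquad x_j=x_{j-1}-\sqrt{2p_j}\,z_j .
\end{equation}
\end{problem}

Each step is one real elliptic solve. For $f=0$ this is the low-rank ADI
iteration \cite{LW}; its link with the $\psi_j$ is known \cite{MOR}. We show below
that $z_j=\int_0^\infty y\psi_j\dd t$. For distinct points it follows that
\[
 \W_j:=\spn\{z_1,\dots,z_j\}
 =\spn\{\widehat u_h(\alpha+p_1),\dots,\widehat u_h(\alpha+p_j)\}.
\]
A repeated point contributes derivatives of $\widehat u_h$.

We use either $\W_j$ itself or a compressed space. For $0\le m\le M$, the latter
keeps the first $m$ snapshots and applies a POD to the others:
\begin{equation}\label{eq:Vrb}
 \Vrb=\W_m+U,\qquad U\text{ minimizing }\sum_{j=m+1}^M\|z_j-P_Uz_j\|_E^2
 \text{ subject to }\dim U\le R .
\end{equation}
The online stage solves Problem~\ref{pb:galerkin} in the chosen space. The source
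enters our estimates through
\[
 \osc_m=\lambda_{\min}^{-1/2}\Big\|g-\sum_{j\le m}\psi_jf_j\Big\|_{L^2}.
\]
This quantity is nonincreasing in $m$. It vanishes if $f$ is a sum of terms
$e^{(\alpha-p_j)t}k_j(\bm x)$ with $j\le m$, and in particular if $f=0$.

Three questions arise.
\begin{itemize}
\item[\textsf{Q1}] Can Laplace snapshots compete with the best space of the same
dimension?
\item[\textsf{Q2}] How much is lost by selecting the space through a POD?
\item[\textsf{Q3}] Which points should be chosen a priori, and which rate do they
give?
\end{itemize}

\section{Analysis of the LT-MOR Algorithm}\label{sec:analysis}
\subsection{The Galerkin Error in the Laplace Domain}
For $p>0$ let $(S_pv)(t)=v(t)-2p\int_0^\infty e^{-pr}v(t+r)\dd r$, and put
$S^{(j)}=S_{p_j}\cdots S_{p_1}$.

\begin{lemma}\label{lem:shift}
For $v\in L^2(\IR_+;\Vh)$ one has the orthogonal decomposition
\begin{equation}\label{eq:TM}
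 \widehat v=\sum_{i\le j}\widehat\psi_i\int_0^\infty v\psi_i\dd t
 +B_j\,\widehat{S^{(j)}v},
\end{equation}
and $S^{(j)}e^{-\zeta t}=B_j(\zeta)e^{-\zeta t}$ for $\Re\zeta>0$. The functions
$y_j=S^{(j)}y$ and $g_j=S^{(j)}g$ satisfy
\[
 y_j'+Ay_j=g_j,\qquad y_j(0)=x_j,\qquad
 \osc_j=\lambda_{\min}^{-1/2}\|g_j\|_{L^2},
\]
and $z_j=\int_0^\infty y\psi_j\dd t$.
\end{lemma}

\begin{proof}
Direct computation gives $S_pe^{-\zeta t}=b_p(\zeta)e^{-\zeta t}$ and
$\widehat v(z)=\frac{2p}{z+p}\widehat v(p)+b_p(z)\widehat{S_pv}(z)$. Iterating,
we get \eqref{eq:TM} with the coefficients
$\sqrt{2p_i}\,\widehat{S^{(i-1)}v}(p_i)$. They equal $\int v\psi_i$, because
$B_j\mathscr H^2$ is orthogonal to $\widehat\psi_1,\dots,\widehat\psi_j$. Since
$|B_j|=1$ on $\ii\IR$, the formula for $\osc_j$ follows. Finally, $S_p$ commutes
with $\partial_t$ and $A$. Hence $y_j'+Ay_j=g_j$ and
\[
 (A+p_j)\widehat y_{j-1}(p_j)=y_{j-1}(0)+\widehat g_{j-1}(p_j),\qquad
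 y_j(0)=y_{j-1}(0)-2p_j\widehat y_{j-1}(p_j),
\]
which is the recursion \eqref{eq:recursion}.
\end{proof}

For a subspace $W$ and $\tau\in\IR$ define
\[
 D=\ii\tau+A,\qquad \cE_\tau=D^{-1}-(\ii\tau+A_W)^{-1}Q_W,\qquad
 e_W(x)=e^{-tA}x-e^{-tA_W}Q_Wx .
\]
The Laplace transform of $e_W(x)$ at $\ii\tau$ is $\cE_\tau x$. Distances are
taken in $L^2(\Omega)$, and $DW$ denotes the image of the complexification
of~$W$.

\begin{lemma}\label{lem:galerkin}
The operator $\cE_\tau$ vanishes on $DW$. If $v=\cE_\tau r$, then $Dv\perp W$ and
\[
 \big|\,\|v\|_E^2+\ii\tau\|v\|^2\big|\le
 \min\big\{\|v\|\dist(r,DW),\ \|v\|_E\|A^{-1/2}r\|\big\}.
\]
\end{lemma}

\begin{proof}
The first two claims follow from $Q_WD|_W=\ii\tau+A_W$. As $v-D^{-1}r\in W$, we
have $(Dv,v)=(Dv,D^{-1}r)=(v,D^*D^{-1}r)$. The operator $D^*D^{-1}$ is unitary
and commutes with $A$. Subtracting an element of $DW$ from $r$ does not
change~$v$.
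\end{proof}

\begin{proposition}\label{prop:deflate}
If $W\supset\W_m$, then
\[
 \err(W)\le\tn{e_W(x_m)}+\osc_m\le\sqrt2\,\|x_m\|+\osc_m .
\]
\end{proposition}

\begin{proof}
At $\ii\tau$ we have $\widehat y-\widehat y_W=\cE_\tau D\widehat y$. Insert
\eqref{eq:TM} and use $z_1,\dots,z_m\in W$ to obtain
$\widehat y-\widehat y_W=B_m\,\cE_\tau(x_m+\widehat g_m)$. By
Lemma~\ref{lem:galerkin},
$\|\cE_\tau\widehat g_m\|_E\le\lambda_{\min}^{-1/2}\|\widehat g_m\|$. Integrating
in $\tau$ gives the first inequality. The second follows from \eqref{eq:energy}.
\end{proof}

\subsection{Quasi-Optimality}
The following approximation result is the core of the paper. We prove it in
Appendix~\ref{sec:appendix}.

\begin{theorem}\label{thm:blaschke}
There is an absolute constant $C_0$ such that, for every $v\in\Vh$ and every
$R\ge0$, some product $B$ of $R$ factors $b_p$ with $p>0$ satisfies
\[
 \|B(A)v\|\le C_0\,\varepsilon_R(e^{-tA}v).
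\]
\end{theorem}

Only the symmetry and positivity of $A$ are used. In matrix terms, $R$ steps of
ADI with the best real shifts solve a Lyapunov equation $AY+YA=bb^\top$,
$b$ a vector, within an absolute constant of the best rank-$R$ error in the trace
norm.

\begin{theorem}[Quasi-Optimality of LT-MOR]\label{thm:main}
Let $u_{0,h}\in\Vh$, $f\in L^2_\alpha(\IR_+;L^2(\Omega))$ and $m,R\ge0$, and let
$p_1,\dots,p_m>0$ be arbitrary. There are points $p_{m+1},\dots,p_{m+R}>0$ such
that
\[
 \err(\W_{m+R})\le C\,(\varepsilon_R+\osc_m),
\]
where $C$ is an absolute constant. In particular, for $f=0$ there are $R$ points
with $\varepsilon_R\le\err(\W_R)\le C\varepsilon_R$.
\end{theorem}

\begin{proof}
By \eqref{eq:energy}, $y_m=e^{-tA}x_m+\tilde y$ with $\tn{\tilde y}\le\osc_m$.
Each $S_p$ is a contraction that commutes with spatial projections. Therefore
\[
 \varepsilon_R(e^{-tA}x_m)\le\varepsilon_R(y_m)+\osc_m\le\varepsilon_R+\osc_m .
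\]
Take as new points the zeros of the product $B$ that Theorem~\ref{thm:blaschke}
provides for $v=x_m$. Then
$y_{m+R}=e^{-tA}B(A)x_m+S_{p_{m+R}}\cdots S_{p_{m+1}}\tilde y$, so
\[
 \tn{y_{m+R}}\le2^{-1/2}C_0(\varepsilon_R+\osc_m)+\osc_m .
\]
Applying \eqref{eq:energy} to $y_{m+R}$ gives
$\|x_{m+R}\|\le\sqrt2(\tn{y_{m+R}}+\osc_m)$. Proposition~\ref{prop:deflate}
concludes the proof.
\end{proof}

\begin{remark}[Selection Without Further Solves]\label{rem:surrogate}
The points in Theorem~\ref{thm:main} depend on the data. They can be selected on
a small model. Compute $\W_M$ with the a priori points of
Section~\ref{sec:rates}, and apply the theorem with $\W_M$ in place of $\Vh$.
Since $\varepsilon_R(y_{\W_M})\le\varepsilon_R+\err(\W_M)$, this gives a space
$W\subset\W_M$ of dimension at most $m+R$ with
$\err(W)\le C(\varepsilon_R+\osc_m+\err(\W_M))$.
\end{remark}

\subsection{Convergence Analysis of the POD Space}
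Write $(v\otimes w)x=(x,w)v$. By the singular value decomposition, the
correlation operators $\sum_jz_j\otimes z_j$ and $\int_0^\infty y\otimes y\dd t$
have the form $\sum_k\sigma_k^2\zeta_k\otimes\zeta_k$, where the $\zeta_k$ are the
real, $E$-orthonormal POD modes and $\sigma_1\ge\sigma_2\ge\cdots$. The next
identity is related to the error analysis of balanced truncation
\cite{Enns,LST}.

\begin{lemma}\label{lem:identity}
Let $Y=\sum_k\sigma_k^2\zeta_k\otimes\zeta_k$ and
$U=\spn\{\zeta_1,\dots,\zeta_R\}$. Let $\Pi$ be the $L^2$-projection onto
$(DU)^\perp$. For every $\tau\in\IR$,
\[
 \tr\big(\Pi(AY+YA)\big)=2\sum_{k>R}\sigma_k^2 .
\]
In particular, if $f=0$ and $U$ is the exact POD space, then
\begin{equation}\label{eq:flat}
 \dist\big(u_{0,h},(\ii\tau+A)U\big)^2=2\varepsilon_R^2\qquad\forall\tau\in\IR .
\end{equation}
\end{lemma}

\begin{proof}
Since $AY+YA=DY+YD^*$, the trace equals
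$2\sum_k\sigma_k^2\,\Re(\Pi D\zeta_k,\zeta_k)$. The terms with $k\le R$ vanish.
For $k>R$ we have $\Pi D\zeta_k=D\zeta_k-Dw$, where $w$ is the projection of
$\zeta_k$ onto $U$ in the inner product $((A^2+\tau^2)\,\cdot,\cdot)$. Thus $w$ is
real, and $\Re(Dw,\zeta_k)=(Aw,\zeta_k)=0$. Hence
$\Re(\Pi D\zeta_k,\zeta_k)=\|\zeta_k\|_E^2=1$. If $f=0$, then
$Y=\int y\otimes y\dd t$ satisfies $AY+YA=u_{0,h}\otimes u_{0,h}$, which gives
\eqref{eq:flat}.
\end{proof}

\begin{lemma}\label{lem:residual}
Let $\dim W\le n$, $x\in\Vh$ and $\varrho=\sup_{\tau\in\IR}\dist(x,DW)$. Then
\[
 \tn{e_W(x)}^2\le\tfrac12\Theta_n\varrho^2,\qquad
 \Theta_n:=\min\Big\{1+\frac{\log\kappa}{\pi},\ 1+6n\Big\}.
\]
\end{lemma}

\begin{proof}
Let $e=e_W(x)$. Where $\widehat e(\ii\tau)\neq0$, put
$\lambda=\|\widehat e\|_E^2/\|\widehat e\|^2\in[\lambda_{\min},\lambda_{\max}]$.
Lemma~\ref{lem:galerkin} gives
\begin{equation}\label{eq:pointwise}
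 \|\widehat e(\ii\tau)\|^2\le\frac{\varrho^2}{\tau^2+\lambda^2},\qquad
 \|\widehat e(\ii\tau)\|_E^2\le\frac{\varrho^2\lambda}{\tau^2+\lambda^2}
 \le\frac{\varrho^2}{2|\tau|}.
\end{equation}
The maximum of $\lambda/(\tau^2+\lambda^2)$ over
$[\lambda_{\min},\lambda_{\max}]$ has integral
$\frac\pi4+\frac12\log\kappa+\frac\pi4$ over $\tau>0$. This proves the first
bound.

For the second, form $B$ and $\psi_j$ with the eigenvalues $\theta_j$ of $A_W$ as
points. Then $B(A_W)=0$, and Lemma~\ref{lem:shift} and \eqref{eq:energy} yield
\[
 \tn e^2=\sum_j\Big\|\int_0^\infty e\psi_j\dd t\Big\|_E^2+\tfrac12\|B(A)x\|^2 .
\]
By \eqref{eq:pointwise}, each norm in the sum is at most
\[
 \frac1{2\pi}\int_\IR\frac{\varrho}{\sqrt{2|\tau|}}
 \sqrt{\frac{2\theta_j}{\tau^2+\theta_j^2}}\dd\tau
 =\frac\varrho\pi\int_0^\infty\frac{\mathrm dr}{\sqrt{r(1+r^2)}}
 \le\frac{4\varrho}\pi .
\]
Next, write $x=r+Dw$ with $w$ in the complexification of $W$ and
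$\|r\|\le\varrho$. Since $x$ is real, also $x=\bar r+D^*\bar w$. As
$D\widehat e\perp W$, we get
\[
 |(\widehat e(\ii\tau),x)|=|(\widehat e(\ii\tau),\bar r)|\le\varrho^2/|\tau| .
\]
Apply Cauchy's formula
$B(\lambda)^2-1=\frac1{2\pi}\int_\IR\frac{B(\ii\tau)^2-1}{\lambda-\ii\tau}\dd\tau$
to the spectral measures of $(A,x)$ and $(A_W,Q_Wx)$, and subtract:
\[
 \|B(A)x\|^2=\|x-Q_Wx\|^2
 +\frac1{2\pi}\int_\IR\big(B(\ii\tau)^2-1\big)(\widehat e(-\ii\tau),x)\dd\tau .
\]
Here $\|x-Q_Wx\|=\lim_{\tau\to\infty}\tau\|\widehat e(\ii\tau)\|\le\varrho$, and
$|B(\ii\tau)^2-1|\le\sum_j4\theta_j|\tau|/(\tau^2+\theta_j^2)$. Thus
$\|B(A)x\|^2\le(1+2n)\varrho^2$. It remains to note that $2+32/\pi^2<6$.
\end{proof}

\begin{theorem}[Near-Optimality of the POD Space]\label{thm:pod}
For all data and all points, the space \eqref{eq:Vrb} satisfies
\[
 \err(\Vrb)\le\Theta_{m+R}^{1/2}
 \Big(\varepsilon_R^2+\tfrac12\|x_M\|^2+\osc_m\tn y\Big)^{1/2}+\osc_m .
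\]
If $f=0$, the exact POD space $U$ satisfies
$\err(U)\le\Theta_R^{1/2}\varepsilon_R$.
\end{theorem}

\begin{proof}
The last claim follows from \eqref{eq:flat} and Lemma~\ref{lem:residual}. For the
first, let $Y=\sum_{j=m+1}^Mz_j\otimes z_j$. By Bessel's inequality its POD error
is at most $\varepsilon_R$. The recursion \eqref{eq:recursion} gives
\[
 Az_j\otimes z_j+z_j\otimes Az_j
 =x_{j-1}\otimes x_{j-1}-x_j\otimes x_j+f_j\otimes z_j+z_j\otimes f_j .
\]
Summing over $j$ and using Lemma~\ref{lem:identity} and Bessel's inequality, we
find
\[
 \|\Pi x_m\|^2\le2\varepsilon_R^2+\|x_M\|^2+2\sum_{j>m}\|f_j\|\|z_j\|
 \le2\varepsilon_R^2+\|x_M\|^2+2\osc_m\tn y .
\]
Since $U\subset\Vrb$, this bounds $\dist(x_m,D\Vrb)^2$ for every $\tau$. Now
apply Lemma~\ref{lem:residual} and Proposition~\ref{prop:deflate}.
\end{proof}

\begin{proposition}[Sharpness]\label{prop:sharp}
Let $R\ge1$, and let $A$ have eigenvalues $\lambda_0,\dots,\lambda_R$ with
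$2\le\lambda_{j+1}/\lambda_j\le q$. There is $u_{0,h}$ such that, for $f=0$, the
exact POD space $U$ satisfies
\[
 \err(U)^2\ge c_q\log(\lambda_R/\lambda_0)\,\varepsilon_R^2>0 .
\]
Thus $\err(U)^2\ge c_q'\Theta_R\,\varepsilon_R^2$, with $c_q,c_q'>0$ depending
only on $q$.
\end{proposition}

\begin{proof}
We work in the span of corresponding $L^2$-orthonormal eigenvectors $\phi_j$. Let
$z=\sum a_j\phi_j$ with $a_j>0$. We first choose $u_{0,h}$ such that
$U=z^\perp$ and $\varepsilon_R=1$.

In the $E$-orthonormal basis $\lambda_j^{-1/2}\phi_j$, the vector $A^{-1}z$ has
coordinates $\xi_j=a_j\lambda_j^{-1/2}$. If $u_{0,h}$ has coordinates $\omega_j$,
the POD modes are the eigenvectors of
$K=(\omega_i\omega_j/(\lambda_i+\lambda_j))$. By Cauchy's determinant formula,
the inverse of $(1/(\lambda_i+\lambda_j))$ is $((-1)^{i+j}H_{ij})$ with
$H_{ij}>0$. Let $r$ minimize $\frac12r^\top Hr-\sum\xi_j^2\log r_j$ over positive
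vectors, so that $r_j(Hr)_j=\xi_j^2$. Take $\omega_j=(-1)^j\xi_j/r_j$. Then
$K^{-1}$ has positive entries and $K^{-1}\xi=\xi$. By the Perron--Frobenius
theorem, $1$ is the smallest eigenvalue of $K$ and is simple. Hence $U=z^\perp$
and $\varepsilon_R=1$.

Put
\[
 F=\|D^{-1}z\|^2=\sum_j\frac{a_j^2}{\tau^2+\lambda_j^2},\qquad
 G=\|D^{-1}z\|_E^2=\sum_j\frac{a_j^2\lambda_j}{\tau^2+\lambda_j^2},
\]
so that $(D^{-1}z,z)=G-\ii\tau F$. By Lemma~\ref{lem:galerkin},
$v=\cE_\tau u_{0,h}$ is a multiple of $D^{-1}z$, and $(v,z)=(D^{-1}u_{0,h},z)$.
The space $(DU)^\perp$ is spanned by $(D^*)^{-1}z$, so \eqref{eq:flat} says that
$|(D^{-1}u_{0,h},z)|^2=2F$. Therefore
\[
 \err(U)^2=\frac2\pi\int_0^\infty\frac{FG}{G^2+\tau^2F^2}\dd\tau .
\]
Choose $a_j^2=\lambda_j^{1/2}$. Summing geometric series gives
$F\asymp\tau^{-3/2}$ and $G\asymp\tau^{-1/2}$ on $[\lambda_0,\lambda_R]$, with
constants depending on $q$. The integrand is then at least a multiple of $1/\tau$
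on this interval.
\end{proof}

If $\Vh$ is spanned by $R+1$ such eigenfunctions, then $R\asymp\log\kappa$. So
neither term in $\Theta_R$ can be replaced by one of smaller order.

\begin{remark}[Why Snapshots Are Kept]\label{rem:keep}
With a source, POD alone can lose a power of $\kappa$. Let $A$ have eigenvalues
$1$ and $\lambda\ge128$, with $E$-orthonormal eigenvectors $e_1,e_2$. Take
$p_1=1$, $p_2=\lambda$, $\delta=(128/\lambda)^{1/4}$ and
$y=\psi_2e_2+\delta\psi_1(e_1+e_2)$. Then $g$ is a multiple of $e^{-t}$ and
$\varepsilon_1\le\delta$. The first POD mode is $e_2+\mu e_1$ with
$\delta^2/2\le\mu\le1$. Its Rayleigh quotient is $\theta\le8/\delta^4=\lambda/16$.
The time dependence of the reduced solution lies in the span of $\psi_1$ and
$\tilde\psi_2$, the function obtained with $p_2=\theta$. Since
$\int\psi_2\tilde\psi_2=2\sqrt{\theta\lambda}/(\theta+\lambda)\le1/2$, the error
is at least $\sqrt3/2\ge c\,\kappa^{1/4}\varepsilon_1$.
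\end{remark}

\section{Snapshot Selection and Convergence Rates}\label{sec:rates}
\subsection{A Priori Points}
\begin{assumption}[Data Regularity]\label{ass:data}
There are $\beta>0$ and $\eta>1$ such that $\widehat f$ extends holomorphically
to a neighborhood of the closed exterior of the circle
$\mathcal C=\{s:|b_\beta(\alpha-s)|=1/\eta\}$, and tends to zero at infinity.
\end{assumption}

This is the form in which the hypothesis on $f$ enters the proofs in \cite{HH},
with the same circle. For $\gamma\ge0$ let
\[
 \cN_\gamma=\|A^{\gamma/2}u_{0,h}\|
 +\max_{s\in\mathcal C}\|A^{\max\{\gamma/2-1,0\}}\Pi_h\widehat f(s)\| .
\]
The norm $\cN_1$ is bounded uniformly in $h$ if $u_{0,h}$ is bounded in
$H^1_0(\Omega)$. So is $\cN_2$ if $\nabla\cdot(\bm A\nabla u_0)\in L^2(\Omega)$
and $u_{0,h}$ is the Ritz projection of $u_0\in H^1_0(\Omega)$ for $\mathsf a$.

We use two classical facts. First, for $r>0$ and $N\ge1$ there are
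$a_1,\dots,a_N>0$ with
\begin{equation}\label{eq:ganelius}
 \max_{0\le s\le1}s^r\prod_{k=1}^N\frac{|s-a_k|}{s+a_k}\le C_re^{-\pi\sqrt{rN}} .
\end{equation}
This is Ganelius' lemma \cite{Ganelius}; see \cite{TOS} for explicit points and a
proof for all $r>0$. Second, Zolotarev's points in
$[\lambda_{\min},\lambda_{\max}]$ give a product $B$ of $N$ factors with
\begin{equation}\label{eq:zolotarev}
 \max_{[\lambda_{\min},\lambda_{\max}]}|B|
 \le2\exp\Big(-\frac{\pi^2N}{2\log(4\kappa)}\Big);
\end{equation}
see \cite[Section 3]{BT}.

\begin{theorem}[Convergence Rates of LT-MOR]\label{thm:rates}
Let Assumption~\ref{ass:data} hold, and let $\gamma>0$ and $M\ge1$. Below, $C$
depends only on $\alpha,\beta,\eta,\gamma$.
\begin{itemize}
\item[(i)] There are $M$ points and an index $m\le C\sqrt M$, depending only on
$M,\alpha,\beta,\eta,\gamma$, such that for every $R$
\[
 \err(\W_M)\le Ce^{-\pi\sqrt{\gamma M/2}}\cN_\gamma,\qquad
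 \err(\Vrb)\le C\,\Theta_{m+R}^{1/2}
 \big(\varepsilon_R+e^{-\pi\sqrt{\gamma M/2}}\cN_\gamma\big).
\]
\item[(ii)] There are $M$ points, depending also on $\lambda_{\min}$ and
$\lambda_{\max}$, such that
\[
 \err(\W_M)\le C\exp\Big(-\frac{\pi^2M}{2\log\kappa+C}\Big)\cN_0 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Take $p_1=\dots=p_m=\beta$, so that $B_M=b_\beta^mB$, with $m$ and $B$ to be
chosen. Let $\Gamma=\alpha-\mathcal C$, a circle in the right half-plane. By
Cauchy's formula, $g(t)=\int_\Gamma e^{-\zeta t}G(\zeta)\,|\mathrm d\zeta|$, where
$2\pi G(\zeta)$ is a unimodular multiple of $\Pi_h\widehat f(\alpha-\zeta)$.
Hence
\[
 y(t)=e^{-tA}u_{0,h}
 +\int_\Gamma\frac{e^{-\zeta t}-e^{-tA}}{A-\zeta}G(\zeta)\,|\mathrm d\zeta| ,
\]
with the quotient extended by continuity. Lemma~\ref{lem:shift} gives
$\osc_m\le C\eta^{-m}\cN_\gamma$ and
\[
 x_M=B_M(A)u_{0,h}
 +\int_\Gamma\frac{B_M(\zeta)-B_M(A)}{A-\zeta}G(\zeta)\,|\mathrm d\zeta| .
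\]
Let $r_0=\max_\Gamma|\zeta|$. For $\lambda\ge2r_0$, the divided difference of
$B_M$ at $\zeta,\lambda$ is at most $2(\eta^{-m}+|B(\lambda)|)/\lambda$ in
modulus. For $\alpha\le\lambda\le2r_0$ it is at most $C\eta_1^{-m}$, with some
$\eta_1\in(1,\eta]$ depending on $\alpha,\beta,\eta$. This follows from Cauchy's
estimate on a compact neighborhood, within the right half-plane, of the convex
hull of $\Gamma\cup\{\alpha,2r_0\}$. Consequently, also for $\gamma=0$,
\begin{equation}\label{eq:xM}
 \|x_M\|\le C\Big(\eta_1^{-m}
 +\max_{\lambda\in[\lambda_{\min},\lambda_{\max}]}
 \lambda^{-\gamma/2}|B(\lambda)|\Big)\cN_\gamma .
\end{equation}

For (i), let $K=\pi\sqrt{2\gamma}/\log\eta_1$ and $m=\lceil K\sqrt M\rceil$. If
$m\ge M$, then $M$ is bounded, and we take $m=M$ and enlarge $C$. Otherwise use
the points $\alpha/a_k$ from \eqref{eq:ganelius}, with $r=\gamma/2$, $N=M-m$ and
$s=\alpha/\lambda$. Since $\sqrt{M-m}\ge\sqrt M-K-1$, we obtain
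\[
 \|x_M\|\le Ce^{-\pi\sqrt{\gamma M/2}}\cN_\gamma,\qquad
 \osc_m\le Ce^{-2\pi\sqrt{\gamma M/2}}\cN_\gamma .
\]
Also $\tn y\le C\cN_\gamma$ by \eqref{eq:energy}. Apply
Proposition~\ref{prop:deflate} and Theorem~\ref{thm:pod}.

For (ii), let $L=2\log(4\kappa)$, $L'=\pi^2/\log\eta_1$ and
$m=\lceil ML'/(L+L')\rceil$. With \eqref{eq:zolotarev} and $\gamma=0$, both terms
in \eqref{eq:xM} are at most $Ce^{-\pi^2M/(L+L')}$. Apply
Proposition~\ref{prop:deflate}.
\end{proof}

\subsection{Optimality of the Rate}
The lower bound combines Theorem~\ref{thm:blaschke} with a discrete form of
Newman's averaging argument \cite{Newman}.

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $\gamma>0$, $R\ge1$, $\ell=\pi\sqrt{2R/\gamma}$, $N=\lceil6R^{3/2}\rceil$ and
$\delta=\ell/N$. Suppose that for some $a>0$ each interval
$(ae^{(j-1)\delta},ae^{j\delta})$, $j=1,\dots,N$, contains an eigenvalue
$\lambda_j$ of $A$. Then there is $u_{0,h}$ such that, for $f=0$, one has
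$\cN_\gamma=1$ and
\[
 \varepsilon_R\ge c_\gamma\,a^{-\gamma/2}e^{-\pi\sqrt{\gamma R/2}} .
\]
\end{theorem}

\begin{proof}
Take $u_{0,h}=N^{-1/2}\sum_j\lambda_j^{-\gamma/2}\phi_j$ with orthonormal
eigenvectors $\phi_j$. By Theorem~\ref{thm:blaschke},
$C_0^2\varepsilon_R^2\ge N^{-1}\sum_j\lambda_j^{-\gamma}B(\lambda_j)^2$ for some
product $B$ of $R$ factors.

In the variable $\xi=\log(\lambda/a)$, divide $\IR$ into cells
$[(j-1)\delta,j\delta)$. For each zero of $B$, discard its cell and the two
adjacent ones. The remaining indices in $\{1,\dots,N\}$ form a set $J$ with
$|J|\ge N-3R$, so $N/|J|\le1+R^{-1/2}$. We have
$|b_p(\lambda)|=\tanh(\frac12|\log(\lambda/p)|)$. Comparing each term with the
mean over the neighboring cell nearer to the zero $p$ gives
\[
 -\sum_{j\in J}\log|b_p(\lambda_j)|
 \le-\frac1\delta\int_\IR\log\tanh\frac{|\xi|}2\dd\xi=\frac{\pi^2}{2\delta}.
\]
Also $\sum_{j\in J}\log(\lambda_j/a)\le N(\ell+\delta)/2$. The inequality of
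arithmetic and geometric means yields
\[
 C_0^2\varepsilon_R^2\ge\frac{a^{-\gamma}}2
 \exp\Big(-\frac N{|J|}\Big[\frac{\gamma(\ell+\delta)}2+\frac{\pi^2R}\ell\Big]\Big).
\]
The bracket equals $\pi\sqrt{2\gamma R}+\gamma\delta/2$. The exponent is therefore
at least $-\pi\sqrt{2\gamma R}-C_\gamma$.
\end{proof}

For example, let $\Omega=(0,1)^d$ and $\bm A=\nu I$. The continuous shifted
operator has the eigenvalues $\alpha+\nu\pi^2(k^2+d-1)$, $k\ge1$, whose relative
gaps near $\lambda$ are $O(\sqrt{\nu/\lambda})$. As $\delta\asymp1/R$, the
hypothesis holds with $a=2\alpha+C\nu R^2$ on all sufficiently fine finite
element meshes. The constant in Theorem~\ref{thm:rates} does not depend on $\nu$.
Taking $\nu=R^{-2}$ shows that the first bound in (i) is optimal up to a constant
factor. For the fixed equation with $\nu=1$, it is optimal up to a factor
$R^{\gamma}$.

\subsection{The Original Reduced Solution}
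\begin{theorem}\label{thm:unchanged}
Let Assumption~\ref{ass:data} hold. Let $W$ minimize
$\|u_h-\mathsf Pu_h\|_{L^2_\alpha(\IR_+;H^1_0(\Omega))}$ among spaces of dimension
at most $R$, where $\mathsf P$ is the $H^1_0(\Omega)$-projection onto $W$. Let
$u_R^{\mathrm{(rb)}}$ be the Galerkin solution in $W$ with initial value
$\mathsf Pu_{0,h}$. Then, with $C$ independent of $h$ and $R$,
\[
 \|u_h-u_R^{\mathrm{(rb)}}\|_{L^2_\alpha(\IR_+;H^1_0(\Omega))}
 \le C(\cN_2\,\varepsilon_R)^{1/2}
 \le C\cN_2\min\Big\{e^{-\pi\sqrt R/2},\
 e^{-\pi^2R/(4\log\kappa+C)}\Big\}.
\]
\end{theorem}

\begin{proof}
Let $\tilde y=e^{-\alpha t}u_R^{\mathrm{(rb)}}$, $r=y-\mathsf Py$ and
$\theta=\mathsf Py-\tilde y$. Equivalence of norms gives
$\tn r\le C\varepsilon_R$. We test the error equation with $\theta$ and integrate
by parts, using $\theta(0)=0$:
\[
 \tn\theta^2=\int_0^\infty(r,\theta')\dd t-\int_0^\infty(Ar,\theta)\dd t
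 \le C\varepsilon_R\big(\|\theta'\|_{L^2}+\tn\theta\big).
\]
The function $y'$ solves the equation with source $g'$ and initial value
$g(0)-Au_{0,h}$. Hence $\tn{y'}\le C\cN_2$ by \eqref{eq:energy}. Testing the
reduced equation with $\tilde y'$ gives
$\|\tilde y'\|_{L^2}^2\le\|\mathsf Pu_{0,h}\|_E^2+\|g\|_{L^2}^2$. Thus
$\|\theta'\|_{L^2}\le C\cN_2$. As $\varepsilon_R\le\tn y\le C\cN_2$, the first
inequality follows. The second follows from $\varepsilon_R\le\err(\W_R)$ and
Theorem~\ref{thm:rates}.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}
We return to the questions of Section~\ref{sec:method}.
\begin{itemize}
\item[\textsf{A1}] Real Laplace snapshots compete with the best space for each
individual trajectory, up to an absolute constant and the treatment of the source
(Theorem~\ref{thm:main}).
\item[\textsf{A2}] POD loses a factor of order $\min\{R,\log\kappa\}^{1/2}$, and
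this loss occurs (Theorem~\ref{thm:pod} and Proposition~\ref{prop:sharp}).
\item[\textsf{A3}] Ganelius' points, together with $O(\sqrt R)$ points for the
source, give the optimal mesh-independent rate with one solve per basis vector
(Theorems~\ref{thm:rates} and~\ref{thm:lower}).
\end{itemize}
We have not optimized $C_0$, nor analyzed the cost of finding the points in
Theorem~\ref{thm:main}. Theorem~\ref{thm:unchanged} reaches only half of the
optimal exponent, and it does not cover the quadrature rule of \cite{HH}.
Nonsymmetric operators and time discretization are not treated.

\appendix
\section{Proof of Theorem~\ref{thm:blaschke}}\label{sec:appendix}
In this appendix all constants are absolute. Write $v=\sum_{i=1}^Nc_i\phi_i$, with
$c_i>0$ and orthonormal eigenvectors $\phi_i$ for distinct eigenvalues
$\lambda_i$. If $N\le R$, let $B$ vanish at every $\lambda_i$. Assume $N>R$, and
put $\xi_i=\log\lambda_i$ and $X=\operatorname{diag}(\xi_i)$. The correlation
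matrix of $e^{-tA}v$ in the $E$-orthonormal eigenbasis is the positive definite
matrix
\[
 K_{ij}=c_ic_j\frac{\sqrt{\lambda_i\lambda_j}}{\lambda_i+\lambda_j}
 =\frac{c_ic_j}{2\cosh((\xi_i-\xi_j)/2)} .
\]
Let $\mu_1\ge\dots\ge\mu_N$ be its eigenvalues. Then
$T:=\sum_{k>R}\mu_k=\varepsilon_R(e^{-tA}v)^2$, and we must find $B$ with
$\sum_ic_i^2B(\lambda_i)^2\le CT$.

A \emph{weight} is a finite sum, with nonnegative coefficients, of functions
$\xi\mapsto(1+(\xi-a)^2)^{-1}$, $a\in\IR$. Steps 1--4 construct a weight $w$ with
\begin{equation}\label{eq:goal}
 \int_\IR w\le CT,\qquad
 u^\top Ku\le u^\top w(X)u\quad\text{on a subspace of dimension }N-R .
\end{equation}
Step 5 converts $w$ into a product $B$.

\paragraph{Step 1. A commutator bound.}
Let $k(\omega)=1/(2\cosh\pi\omega)$, so that
$1/(2\cosh(\xi/2))=\int e^{\ii\xi\omega}k(\omega)\dd\omega$. For
$u\in\mathbb C^N$ put $F(\omega)=\sum_jc_ju_je^{-\ii\xi_j\omega}$. Then
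$u^*Ku=\int k|F|^2$ and $u^*[X,K]u=\ii\int k'|F|^2$. Since $|k'|\le\pi k$, we have
$-\pi K\le\ii[X,K]\le\pi K$. The formulas
\[
 [X,\log K]=\int_0^\infty(K+r)^{-1}[X,K](K+r)^{-1}\dd r,\qquad
 \int_0^\infty K(K+r)^{-2}\dd r=I
\]
now give
\begin{equation}\label{eq:comm}
 \|[X,\log K]\|\le\pi .
\end{equation}

\paragraph{Step 2. Domination by weights.}
For $z\in\IR^N$ and $a\in\IR$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:dom}
 zz^\top\le\big(|z|^2+|(X-a)z|^2\big)\,\big(1+(X-a)^2\big)^{-1}.
\end{equation}
Apply this to the $i$-th column of a real matrix $G$ with $a=\xi_i$, and sum. We
obtain a weight $w$ with $GG^\top\le w(X)$ and
$\int w=\pi(\|G\|_F^2+\|[X,G]\|_F^2)$, where $\|\cdot\|_F$ is the Frobenius norm.

\paragraph{Step 3. Small eigenvalues.}
We claim that for each $r>0$ there is a weight $w_r$ with
\begin{equation}\label{eq:small}
 K\,1_{(0,r]}(K)\le w_r(X),\qquad \int w_r\le C\sum_{\mu_k<2r}\mu_k .
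\end{equation}
Let $\chi$ be $1$ on $(-\infty,\log r]$, $0$ on $[\log2r,\infty)$, and affine in
between. Put $\varphi(s)=e^{s/2}\chi(s)$ and $G=\varphi(\log K)$. Then
$K1_{(0,r]}(K)\le G^2$ and $\|G\|_F^2\le\sum_{\mu_k<2r}\mu_k$. For $s'<s$,
\[
 \Big|\frac{\varphi(s)-\varphi(s')}{s-s'}\Big|^2
 \le C\big(e^s1_{\{e^s<2r\}}+e^{s'}1_{\{e^{s'}<2r\}}\big).
\]
For $e^s<2r$ this is the mean value theorem. Otherwise $\varphi(s)=0$ and
$\chi(s')\le(s-s')/\log2$. In an eigenbasis of $K$, the entries of $[X,G]$ are
those of $[X,\log K]$ times these divided differences; both entries vanish when
the two eigenvalues coincide. By \eqref{eq:comm}, every row and column of
$[X,\log K]$ has norm at most $\pi$. Hence
$\|[X,G]\|_F^2\le C\sum_{\mu_k<2r}\mu_k$, and Step 2 gives \eqref{eq:small}.

\paragraph{Step 4. The exact dimension.}
Let $\mu=\mu_{R+1}$ and
\[
 n=\#\{k>R:\mu_k>\mu/4\},\qquad n'=\#\{k:\mu/2\le\mu_k\le2\mu\}.
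\]
Note that $n\mu\le4T$. If $n'\le2n$, then
$\sum_{\mu_k<2\mu}\mu_k\le T+2\mu n'\le17T$. In this case $w=w_\mu$ satisfies
\eqref{eq:goal} on the span of the last $N-R$ eigenvectors.

Assume now $n'>2n$. Fix a smooth function $\chi_1:\IR\to[0,1]$, equal to $1$ on
$[-\log2,\log2]$ and supported in $(-\log4,\log4)$. Put
$H=\chi_1(\log(K/\mu))$. By \eqref{eq:comm} and Duhamel's formula,
$\|[X,e^{\ii s\log K}]\|\le\pi|s|$. Fourier inversion then gives
$\|[X,H]\|\le C$, and hence $\|[X,H^2]\|\le C$.

We next find $n$ localized vectors on whose span $H$ is bounded below. Let
$\varphi_1$ be a fixed even real Schwartz function with integral $1$, whose
Fourier transform vanishes outside $(-1,1)$. The real symmetric matrix
\[
 \tilde H=\int_\IR e^{\ii sX/L}H^2e^{-\ii sX/L}\varphi_1(s)\dd s
\]
has $\tilde H_{ij}=0$ if $|\xi_i-\xi_j|\ge L$, and $\|H^2-\tilde H\|\le C/L$. Fix
$L$ so that this norm is at most $1/4$.

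For $\rho=0,\dots,199$, let $P_\rho$ be the coordinate projection onto the indices
$i$ with $\lfloor\xi_i/L\rfloor\equiv\rho\pmod{200}$. The space $Z=\ker(H-I)$ has
dimension at least $n'$. For some $\rho$, the compression of $P_\rho$ to $Z$ has
trace at most $\dim Z/200$. So $|P_\rho z|\le|z|/10$ on a subspace of $Z$ of
dimension at least $\dim Z/2>n$. On this subspace, $Q=I-P_\rho$ satisfies
$|HQz|\ge0.9|z|$. Thus $Q\tilde HQ$ has at least $n$ eigenvalues that are at least
$0.81-0.25=0.56$. This matrix is block diagonal, and the $\xi_i$ of each block lie
in an interval of length $199L$. We can therefore choose orthonormal eigenvectors
$u_1,\dots,u_n$ for these eigenvalues, each supported in one block. On their span,
\[
 |Hu|^2\ge(0.56-0.25)|u|^2\ge|u|^2/4 .
\]

The space $V=\spn\{Hu_1,\dots,Hu_n\}$ has dimension $n$ and lies in the spectral
subspace of $K$ for $(\mu/4,4\mu)$. Its orthogonal projection satisfies
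$P_V\le4\sum_j(Hu_j)(Hu_j)^\top$. If $a_j$ lies in the interval of $u_j$, then
$|(X-a_j)Hu_j|\le\|[X,H]\|+199L$. By \eqref{eq:dom} there is a weight $w'$ with
\[
 4\mu P_V\le w'(X),\qquad\int w'\le C\mu n\le CT .
\]
Let $V'$ be the spectral subspace of $K$ for $(0,\mu/4]$. It has dimension
$N-R-n$, and it is orthogonal to both $V$ and $KV$. Hence, for
$u\in V\oplus V'$,
\[
 u^\top Ku\le u^\top\big(4\mu P_V+K1_{(0,\mu/4]}(K)\big)u
 \le u^\top(w'+w_{\mu/4})(X)\,u .
\]
Since $\int w_{\mu/4}\le CT$ by \eqref{eq:small}, the weight $w=w'+w_{\mu/4}$
satisfies \eqref{eq:goal}.

\paragraph{Step 5. From the weight to the points.}
This step uses the antipodal argument of Fisher and Micchelli \cite{FM}. The
weight $w$ is nonzero, hence positive, and $|(\log w)'|\le1$. Let
$\Phi\in\mathscr H^2$ be the outer function that is positive on $\IR_+$ and has
$|\Phi(\ii\tau)|^2=w(\log|\tau|)/|\tau|$. Then
$\|\Phi\|_{\mathscr H^2}^2=\frac1\pi\int w$. For $\lambda>0$, Poisson's formula
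gives
\begin{equation}\label{eq:outer}
 \log\big(\lambda\Phi(\lambda)^2\big)
 =\int_\IR\frac{\log w(\log\lambda+\xi)}{\pi\cosh\xi}\dd\xi
 \ge\log w(\log\lambda)-2 .
\end{equation}
Define $\mathsf T:\mathscr H^2\to\mathbb C^N$ by
$(\mathsf TF)_i=c_i(\lambda_i/w(\xi_i))^{1/2}F(\lambda_i)$. Then
$\mathsf T\mathsf T^*=w(X)^{-1/2}Kw(X)^{-1/2}$. By \eqref{eq:goal}, the
$(R+1)$-th eigenvalue of this matrix is at most $1$. Let $v_1,\dots,v_R\in\IR^N$
be its leading eigenvectors. If $\mathsf TF$ is orthogonal to all of them, then
$|\mathsf TF|\le\|F\|_{\mathscr H^2}$.

For a nonzero real polynomial $q$ of degree at most $R$, let $q^\sharp$ be the
unique polynomial with $|q^\sharp|=|q|$ on $\ii\IR$ that has no zeros in the open
right half-plane and is positive on $\IR_+$. By uniqueness and Hurwitz's theorem,
$q^\sharp$ depends continuously on $q$. Also $(-q)^\sharp=q^\sharp$. Thus
\[
 q\mapsto\big(v_k^\top\,\mathsf T(\Phi q/q^\sharp)\big)_{k=1}^R
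\]
is an odd continuous map from a sphere $S^R$ to $\IR^R$. By the Borsuk--Ulam
theorem it vanishes at some $q$. Since $|q/q^\sharp|=1$ on $\ii\IR$,
\eqref{eq:outer} gives
\[
 e^{-2}\sum_ic_i^2\Big|\frac{q(\lambda_i)}{q^\sharp(\lambda_i)}\Big|^2
 \le|\mathsf T(\Phi q/q^\sharp)|^2\le\frac1\pi\int w\le CT .
\]
Up to sign, $q/q^\sharp$ is a product of at most $R$ factors
$(z-\zeta)/(z+\bar\zeta)$ with $\Re\zeta>0$. For $\lambda>0$ we have
$|b_{|\zeta|}(\lambda)|\le|\lambda-\zeta|/|\lambda+\bar\zeta|$. Replacing each
$\zeta$ by $|\zeta|$, and adding arbitrary factors $b_p$ if there are fewer than
$R$, gives the required product $B$. \qed

\end{document}
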